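\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hn}{\mathcal{H}_\nu}
\newcommand{\REu}{\mathsf{REu}}
\newcommand{\Bro}{\mathsf{Br\ddot{o}}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\pf}{{}_{\#}}
\newcommand{\cv}{\overset{\ast}{\rightharpoonup}}
\newcommand{\Inc}{\iota_{\mathrm{Inc}}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Law}{Law}

\title{A short proof of the small noise limit\\ for generalized incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

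\begin{document}
\maketitle

\begin{abstract}
Baradat and Monsaingeon proved that, on the flat torus, the Br\"odinger problem $\Gamma$-converges to Brenier's relaxed model of incompressible fluids as the viscosity vanishes. They also characterized the endpoint laws along which recovery sequences exist. We give a short, self-contained proof of both results. The lower bound comes from changing the variance of a Gaussian vector, and the upper bound from the Cameron--Martin formula for lifted paths. To move the endpoint law, we replace the Dacorogna--Moser correction of the density by a convex combination of two incompressible flows.
\end{abstract}

\tableofcontents

\section{Introduction}

In Y.~Brenier's relaxation of the incompressible Euler equations \cite{Bre}, a fluid is a probability measure on paths. Its time marginals are uniform, the joint law of its endpoints is given, and it minimizes the mean kinetic action. Replacing the action by the entropy relative to a Brownian motion of diffusivity $\nu$ gives the \emph{Br\"odinger problem} of M.~Arnaudon, A.~B.~Cruzeiro, C.~L\'eonard and J.-C.~Zambrini \cite{ACLZ}.

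The analogous small noise limit for the Schr\"odinger problem, which has no incompressibility constraint, is treated in \cite{Leo,CDPS}. For incompressible flows, J.-D.~Benamou, G.~Carlier and L.~Nenna \cite{BCN} obtained the limit in discrete time. The continuous-time result is due to A.~Baradat and L.~Monsaingeon \cite[Thms.~2.2 and 3.1]{BM}, and theirs is the only proof we know of. The same paper contains Eulerian and multiphase results, developed further in \cite{MTV,CP}. These rest on a separate argument and are not revisited here.

The proof in \cite{BM} conditions on the endpoints in the torus. It therefore needs a description of the bridges of the torus as mixtures of Euclidean bridges, exponential moments of these bridges, and Gaussian bounds on the heat kernel. It also imports the static recovery sequences of \cite{CDPS} and the construction behind Baradat's continuity theorem \cite[Thm.~1]{Bar}. Following A.~Shnirelman \cite{Shn}, that construction produces a slightly compressible flow, estimates the derivatives of its density, and corrects the density with a Dacorogna--Moser map \cite{DM}.

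\paragraph{Informal presentation of the proof.}
We compare the entropy of a flow with the sum of its action and of the entropy of its endpoint law \emph{relative to the Lebesgue measure}. No bridge of the torus is then needed, and everything follows from three lemmas.

The first is a lower bound (Lemma~\ref{lem:lower}). We keep finitely many increments of the path and change the diffusivity of the reference measure from $\nu$ to $1$. This produces the discrete action, and what is left controls the endpoint entropy. A single inequality thus gives both the $\Gamma$-$\liminf$ and the necessary condition on the endpoint laws.

The second is the matching upper bound (Lemma~\ref{lem:upper}), obtained by adding independent noise to the flow. These two lemmas already prove the $\Gamma$-convergence.

The third (Lemma~\ref{lem:move}) is needed only when the endpoint law $\gamma^\nu$ varies and converges to some $\gamma$. After Gaussian smoothing, $\gamma^\nu$ dominates $1-\delta$ times the smoothed $\gamma$. The remainder has mass $\delta$ and uniform marginals, so it can be carried by an incompressible flow at a cost $\mathcal O(\delta)$. Every flow in this construction is exactly incompressible, and there is no density to correct.

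Several ingredients are borrowed. The discrete action, and the idea of adding a Brownian bridge and using convexity and the Cameron--Martin formula, come from \cite{BM}. The endpoint entropy is isolated in discrete time in \cite{BCN}. The $\Gamma$-$\liminf$ without the endpoint term goes back to \cite{Leo}, and inequality \eqref{eq:shift} is a form of the easy half of F\"ollmer's entropy formula, see \cite{Leh}. The flow through a uniform midpoint is Brenier's \cite{Bre}. Affine perturbations of paths and short initial and final layers are used in \cite{Bar}, in the spirit of \cite{Shn}. Our contribution lies in the change of variance, the conditioning on the lifted displacement, and the convex combination.

\paragraph{Outline.}
Section~\ref{sec:setting} states the main theorem and lists the textbook facts we use. Section~\ref{sec:conv} states its refinement to varying endpoints and deduces both results from the three lemmas, which are proved in Sections~\ref{sec:entropy} and~\ref{sec:move}. Appendix~\ref{app} checks two elementary Gaussian facts.

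\section{The problems and the main statement}
\label{sec:setting}

Let $\T^d=\R^d/\Z^d$, with distance $\dist$ and uniform probability measure $\Leb$. Vectors of $\R^d$ act on $\T^d$ by translation. The space $\Omega=C([0,1];\T^d)$ carries the uniform topology, and $\cv$ denotes narrow convergence of probability measures. A \emph{flow} is a probability measure $P$ on $\Omega$. We write $P_t$ for its marginal at time $t$ and $P_{0,1}$ for its \emph{endpoint law}, the law of $(\omega_0,\omega_1)$. The flow is \emph{incompressible} if $P_t=\Leb$ for every $t$. A probability measure on $\T^d\times\T^d$ is \emph{bistochastic} if both its marginals are $\Leb$.

\subsection{The variational problems}

\paragraph{Brenier's model.}
The action of a path in $\T^d$ or $\R^d$ is $A(\omega)=\frac12\int_0^1|\dot\omega_t|^2\D t$ if the path is absolutely continuous, and $+\infty$ otherwise. Given a bistochastic $\gamma$, the problem $\REu(\gamma)$ is to minimize
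\[
\A(P):=\int A(\omega)\D P(\omega)
\]
over incompressible flows with $P_{0,1}=\gamma$. Such a flow is \emph{admissible} if $\A(P)<\infty$.

\paragraph{The Br\"odinger problem.}
Let $W$ be a standard Brownian motion in $\R^d$, and let $R^\nu$ be the law of $U+\sqrt\nu\,W$, where $U$ is uniform on $\T^d$ and independent of $W$. The problem $\Bro_\nu(\gamma)$ is to minimize
\[
\Hn(P):=\nu H(P\,|\,R^\nu)
\]
under the same constraints. Here $H(p\,|\,r)=\int\log\frac{\mathrm dp}{\mathrm dr}\D p$ if $p\ll r$, and $H(p\,|\,r)=+\infty$ otherwise. For measures on $\T^d\times\T^d$ we abbreviate $H(\gamma):=H(\gamma\,|\,\Leb\otimes\Leb)\geq0$.

\subsection{Main statement}

Let $\Inc(P)$ be $0$ if $P$ is incompressible and $+\infty$ otherwise. Define $\iota_\gamma(P)$ in the same way for the constraint $P_{0,1}=\gamma$.

\begin{Thm}[{\cite[Thm.~2.2]{BM}}]
\label{thm:main}
The following limits hold for the narrow topology.
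\begin{enumerate}
\item $\displaystyle\Gamma\text{-}\lim_{\nu\to0}\,\{\Hn+\Inc\}=\A+\Inc$.
\item For every bistochastic $\gamma$ with $H(\gamma)<\infty$,
\[
\Gamma\text{-}\lim_{\nu\to0}\,\{\Hn+\Inc+\iota_\gamma\}=\A+\Inc+\iota_\gamma .
\]
\end{enumerate}
\end{Thm}

\subsection{Notation and standard facts}

\paragraph{Paths.}
Each $\omega\in\Omega$ can be written uniquely as $\omega_t=\omega_0+\bar\omega_t$, with $\bar\omega\in C([0,1];\R^d)$ and $\bar\omega_0=0$. The lift $\bar\omega$ depends continuously on $\omega$, and $A(\bar\omega)=A(\omega)$. All our incompressibility checks come down to translation invariance:
\begin{equation}
\label{eq:uniform}
\text{if $Y\sim\Leb$ and $V\in\R^d$ is independent of $Y$, then $Y+V\sim\Leb$.}
\end{equation}
We also use Slutsky's lemma: a limit in law is unchanged by a perturbation that tends to $0$ in probability.

\paragraph{Relative entropy.}
For probability measures on Polish spaces, the following rules hold in $[0,+\infty]$; see for instance \cite{DE}.
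\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $H(\Phi\pf p\,|\,\Phi\pf r)\leq H(p\,|\,r)$ for every measurable map $\Phi$.
\item\label{H2} $H(\Law(S,T)\,|\,m\otimes\lambda)=H(\Law(S)\,|\,m)+\E\big[H(\Law(T\,|\,S)\,|\,\lambda)\big]$.
\item\label{H3} $H\big(\int p_a\D\mu(a)\,\big|\,r\big)\leq\int H(p_a\,|\,r)\D\mu(a)$.
\item\label{H4} $H(p\,|\,r)=H(p\,|\,r')+\int\log\frac{\mathrm dr'}{\mathrm dr}\D p$, if $r$ and $r'$ are equivalent and the logarithm is bounded from below.
\end{enumerate}

\paragraph{Gaussian measures.}
The Brownian bridge $B_t:=W_t-tW_1$ is independent of $W_1$. Let $h$ be a deterministic path in $\R^d$ with $h_0=0$ and $A(h)<\infty$. The Cameron--Martin formula \cite[Ch.~VIII]{RY} gives
\begin{equation}
\label{eq:CM}
\nu H\big(\Law(h+Z)\,\big|\,\Law(Z)\big)=A(h)
\end{equation}
for $Z=\sqrt\nu\,W$. The same holds for $Z=\sqrt\nu\,B$ if in addition $h_1=0$.

Let $\tau_s$ be the density on $\T^d$ of the projection of $\sqrt s\,W_1$. It is smooth and positive, $R^\nu_{0,1}$ has density $\tau_\nu(y-x)$, and
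\begin{equation}
\label{eq:heat}
-\nu\log\tau_\nu(y-x)\xrightarrow[\nu\to0]{}\tfrac12\dist^2(x,y)\qquad\text{uniformly in }x,y .
\end{equation}
The bridge case of \eqref{eq:CM} and the limit \eqref{eq:heat} are checked in Appendix~\ref{app}.

\section{Convergence of $\Bro$ to $\REu$}
\label{sec:conv}

Together with Theorem~\ref{thm:main} we prove the finer result of \cite{BM}, in which the endpoint law may depend on $\nu$.

\begin{Thm}[{\cite[Thm.~3.1]{BM}}]
\label{thm:general}
\leavevmode
\begin{enumerate}
\item If the flows $P^\nu$ converge narrowly to $P$, then $\liminf_{\nu\to0}\Hn(P^\nu)\geq\A(P)$.
\item Let $P$ be admissible for $\REu(\gamma)$, and let $\gamma^\nu\cv\gamma$ be bistochastic. Then the following conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item there are incompressible flows $P^\nu\cv P$ such that $P^\nu_{0,1}=\gamma^\nu$ and $\limsup_{\nu\to0}\Hn(P^\nu)\leq\A(P)$;
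\item $\limsup_{\nu\to0}\nu H(\gamma^\nu\,|\,R^\nu_{0,1})\leq\frac12\int\dist^2(x,y)\D\gamma(x,y)$;
\item $\lim_{\nu\to0}\nu H(\gamma^\nu)=0$.
\end{enumerate}
\end{enumerate}
\end{Thm}

\begin{Rem}
The bistochasticity of $\gamma^\nu$ is implicit in the statement of \cite{BM}, and (a) forces it. Condition (c) is the form of (b) that we work with. The limit \eqref{eq:heat} is used only to pass between these two conditions.
\end{Rem}

Here are the three lemmas.

\begin{Lem}[Lower bound]
\label{lem:lower}
If the flows $P^\nu$ converge narrowly to $P$, then
\[
\liminf_{\nu\to0}\,\big\{\Hn(P^\nu)-\nu H(P^\nu_{0,1})\big\}\geq\A(P).
\]
The difference is read as $+\infty$ when $\Hn(P^\nu)=+\infty$; otherwise both terms are finite.
\end{Lem}

\begin{Lem}[Upper bound]
\label{lem:upper}
Let $Q$ be an incompressible flow of finite action, and let $X\sim Q$ be independent of $W$. Then $X+\sqrt\nu\,W$ and $X+\sqrt\nu\,B$ have incompressible laws, the second has endpoint law $Q_{0,1}$, and
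\begin{align}
\label{eq:free}
\Hn\big(\Law(X+\sqrt\nu\,W)\big)&\leq\A(Q),\\
\label{eq:pinned}
\Hn\big(\Law(X+\sqrt\nu\,B)\big)&\leq\A(Q)+\nu H(Q_{0,1})+\tfrac d2\,\nu\log(2\pi\nu).
\end{align}
\end{Lem}

\begin{Lem}[Moving the endpoints]
\label{lem:move}
Let $P$ be admissible for $\REu(\gamma)$, and let $\gamma^\nu\cv\gamma$ be bistochastic. There are flows $Q^\nu$, admissible for $\REu(\gamma^\nu)$, such that $Q^\nu\cv P$ and $\limsup_{\nu\to0}\A(Q^\nu)\leq\A(P)$.
\end{Lem}

The main theorem needs only the first two.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both constraints are narrowly closed and $H(P^\nu_{0,1})\geq0$, so Lemma~\ref{lem:lower} gives both $\Gamma$-$\liminf$ inequalities. For the $\Gamma$-$\limsup$ it suffices to consider a flow $P$ at which the limit functional is finite. Take $X\sim P$ independent of $W$. By Lemma~\ref{lem:upper}, the laws of $X+\sqrt\nu\,W$ form a recovery sequence for point~1, and those of $X+\sqrt\nu\,B$ form one for point~2.
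\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Point~1 is contained in Lemma~\ref{lem:lower}. We turn to point~2.

(b)$\iff$(c). By \ref{H4}, \eqref{eq:heat} and $\gamma^\nu\cv\gamma$,
\begin{align*}
\nu H(\gamma^\nu\,|\,R^\nu_{0,1})&=\nu H(\gamma^\nu)-\int\nu\log\tau_\nu(y-x)\D\gamma^\nu(x,y)\\
&=\nu H(\gamma^\nu)+\frac12\int\dist^2(x,y)\D\gamma(x,y)+o(1).
\end{align*}
The equivalence follows, since $H(\gamma^\nu)\geq0$.

(a)$\implies$(c). For small $\nu$ the quantity $\Hn(P^\nu)$ is finite, and Lemma~\ref{lem:lower} gives
\[
\limsup_{\nu\to0}\,\nu H(\gamma^\nu)\leq\limsup_{\nu\to0}\,\Hn(P^\nu)-\A(P)\leq0 .
\]

(c)$\implies$(a). Take $Q^\nu$ from Lemma~\ref{lem:move}, let $X^\nu\sim Q^\nu$ be independent of $W$, and set $P^\nu:=\Law(X^\nu+\sqrt\nu\,B)$. Then $P^\nu\cv P$ by Slutsky's lemma. The other requirements follow from Lemma~\ref{lem:upper} and (c).
\end{proof}

\section{The two entropy estimates}
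\label{sec:entropy}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix $N\geq1$ and let $\nu<1$. Put $\Delta_n:=\bar\omega_{n/N}-\bar\omega_{(n-1)/N}$ and
\[
\Phi(\omega):=(\omega_0,\Delta_1,\dots,\Delta_N),\qquad A_N:=\frac N2\sum_{n=1}^N|\Delta_n|^2 .
\]
Let $p:=\Phi\pf P^\nu$ and $r^\nu:=\Phi\pf R^\nu$. The density of $r^\nu$ on $\T^d\times\R^{Nd}$ is $(N/2\pi\nu)^{Nd/2}e^{-A_N/\nu}$. Hence, by \ref{H1} and \ref{H4},
\[
H(P^\nu\,|\,R^\nu)\geq H(p\,|\,r^\nu)=H(p\,|\,r^1)+\Big(\frac1\nu-1\Big)\int A_N\D P^\nu+\frac{Nd}2\log\nu .
\]
The endpoints $(\omega_0,\omega_1)$ are a function of $\Phi(\omega)$, so the same two rules give
\[
H(p\,|\,r^1)\geq H(P^\nu_{0,1}\,|\,R^1_{0,1})\geq H(P^\nu_{0,1})-\log\|\tau_1\|_\infty .
\]
Combining these and multiplying by $\nu$, we get
\[
\Hn(P^\nu)\geq\nu H(P^\nu_{0,1})+(1-\nu)\int A_N\D P^\nu+\frac{Nd}2\,\nu\log\nu-\nu\log\|\tau_1\|_\infty .
\]
As $A_N$ is continuous and nonnegative on $\Omega$, the $\liminf$ in the statement is at least $\int A_N\D P$.

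Finally, $A_N$ is the action of the piecewise affine interpolation of $\bar\omega$. By Jensen's inequality and the lower semicontinuity of $A$, it increases to $A$ along $N=2^k$. Monotone convergence ends the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Incompressibility follows from \eqref{eq:uniform}, and the claim on the endpoints from $B_0=B_1=0$.

Let $Z$ be $\sqrt\nu\,W$ or $\sqrt\nu\,B$, with law $\lambda$. Let $(S,h)$ be a random pair independent of $Z$, where $h$ is almost surely a path allowed in \eqref{eq:CM}. Given $S$, the law of $h+Z$ is a mixture of translates of $\lambda$. So \ref{H2}, \ref{H3} and \eqref{eq:CM} give, for any probability measure $m$,
\begin{equation}
\label{eq:shift}
\nu H\big(\Law(S,h+Z)\,\big|\,m\otimes\lambda\big)\leq\nu H(\Law(S)\,|\,m)+\E A(h).
\end{equation}

To prove \eqref{eq:free}, take $Z=\sqrt\nu\,W$, $S=X_0$, $h=\bar X$ and $m=\Leb$. The right-hand side of \eqref{eq:shift} is then $\A(Q)$, and it remains to apply \ref{H1} to the map $(x,w)\mapsto x+w$.

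To prove \eqref{eq:pinned}, we may assume that $H(Q_{0,1})<\infty$, so that $Q_{0,1}$ has a density $g$. Let $V:=\bar X_1\in\R^d$ be the lifted displacement, and take
\[
Z=\sqrt\nu\,B,\qquad S=(X_0,V),\qquad h_t=\bar X_t-tV,\qquad m=\Leb\otimes\mathcal N(0,\nu I_d).
\]
The map $(x,v,b)\mapsto(x+tv+b_t)_{t\in[0,1]}$ sends $(S,h+Z)$ to $X+\sqrt\nu\,B$. It sends $m\otimes\lambda$ to $R^\nu$, because $W_1$ and $B$ are independent. Moreover $A(h)=A(X)-\frac12|V|^2$. By \ref{H1} and \eqref{eq:shift},
\begin{equation}
\label{eq:almost}
\Hn\big(\Law(X+\sqrt\nu\,B)\big)\leq\nu H(\Law(S)\,|\,m)+\A(Q)-\tfrac12\E|V|^2 .
\end{equation}
The map $(x,v)\mapsto(x,x+v)$ sends $S$ to $(X_0,X_1)$. On each cell $\T^d\times(l+[0,1)^d)$, $l\in\Z^d$, it is a bijection onto $\T^d\times\T^d$ that preserves the Lebesgue measure. Therefore $\Law(S)\leq g(x,x+v)\D x\D v$ on each cell, hence everywhere. In other words,
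\[
\frac{\mathrm d\Law(S)}{\mathrm dm}(x,v)\leq g(x,x+v)\,(2\pi\nu)^{d/2}\,e^{|v|^2/2\nu}.
\]
Taking logarithms and integrating against $\Law(S)$, we obtain
\[
\nu H(\Law(S)\,|\,m)\leq\nu H(Q_{0,1})+\tfrac d2\,\nu\log(2\pi\nu)+\tfrac12\E|V|^2 .
\]
Together with \eqref{eq:almost}, this is \eqref{eq:pinned}.
\end{proof}

\section{Moving the endpoints}
\label{sec:move}

We first recall Brenier's construction \cite{Bre}: \emph{every bistochastic $\sigma$ is the endpoint law of an incompressible flow $F^\sigma$ with $\A(F^\sigma)\leq d/2$.}

Indeed, take $(Y_0,Y_1)\sim\sigma$ and an independent $U\sim\Leb$. For $i=0,1$ write $U=Y_i+V_i$ with $V_i\in[-\frac12,\frac12)^d$. Given $Y_i$, the vector $V_i$ is uniform in this cube, so it is independent of $Y_i$. Consider the path equal to $Y_0+2tV_0$ for $t\leq\frac12$ and to $Y_1+2(1-t)V_1$ for $t\geq\frac12$. Its law is incompressible by \eqref{eq:uniform}, and its action is $|V_0|^2+|V_1|^2\leq d/2$.

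\begin{proof}[Proof of Lemma~\ref{lem:move}]
Let $G_0,G_1$ be independent standard Gaussian vectors in $\R^d$. Let $\kappa_\delta:=\tau_{\delta^2}\otimes\tau_{\delta^2}$ be the density of the projection of $(\delta G_0,\delta G_1)$ on $\T^d\times\T^d$. Convolution with $\kappa_\delta$ preserves bistochasticity.

\emph{Step 1: smoothing.}
For fixed $\delta$, the densities $\gamma^\nu*\kappa_\delta$ are equicontinuous and converge pointwise, hence uniformly, to $\gamma*\kappa_\delta$. This limit is bounded below by $\min\kappa_\delta>0$. Thus, for $\nu$ small enough depending on $\delta$,
\begin{equation}
\label{eq:dom}
\gamma^\nu*\kappa_\delta\geq(1-\delta)\,\gamma*\kappa_\delta .
\end{equation}
We can therefore let $\delta=\delta(\nu)\in(0,\frac12)$ tend to $0$ so slowly that \eqref{eq:dom} holds for all small $\nu$. (For the other values of $\nu$, set $Q^\nu:=F^{\gamma^\nu}$.) Then
\[
\gamma^\nu*\kappa_\delta=(1-\delta)\,\gamma*\kappa_\delta+\delta\sigma ,
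\]
where $\sigma$ is nonnegative by \eqref{eq:dom}. Taking marginals shows that $\sigma$ is bistochastic.

\emph{Step 2: mixing.}
Take $X\sim P$ independent of $(G_0,G_1)$, and let $\widetilde P$ be the law of the path $X_t+\delta\big((1-t)G_0+tG_1\big)$. This flow is incompressible by \eqref{eq:uniform}, and its endpoint law is $\gamma*\kappa_\delta$. Its action is $\A(P)+d\delta^2$, since the $G_i$ are centered. Hence
\[
M:=(1-\delta)\widetilde P+\delta F^\sigma
\]
is incompressible and satisfies
\[
M_{0,1}=\gamma^\nu*\kappa_\delta,\qquad \A(M)\leq\A(P)+d\delta,\qquad M\cv P\ \text{ as }\nu\to0 .
\]

\emph{Step 3: restoring the endpoints.}
Now take $(Y_0,Y_1)\sim\gamma^\nu$ independent of $(G_0,G_1)$. The pair $(Y_0+\delta G_0,Y_1+\delta G_1)$ has law $M_{0,1}$. Drawing a path from $M$ conditioned on these endpoints, we obtain $Z\sim M$ with $Z_i=Y_i+\delta G_i$ for $i=0,1$. Let $Q^\nu$ be the law of the continuous path
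\[
\xi_t:=\begin{cases}
Y_0+tG_0, & 0\leq t\leq\delta,\\
Z_{(t-\delta)/(1-2\delta)}, & \delta\leq t\leq1-\delta,\\
Y_1+(1-t)G_1, & 1-\delta\leq t\leq1 .
\end{cases}
\]
Its endpoint law is $\gamma^\nu$. Each $\xi_t$ is uniform, by \eqref{eq:uniform} on the outer intervals and by incompressibility of $M$ on the middle one. Furthermore,
\[
\A(Q^\nu)=d\delta+\frac{\A(M)}{1-2\delta}\leq d\delta+\frac{\A(P)+d\delta}{1-2\delta}\xrightarrow[\nu\to0]{}\A(P).
\]
Finally, let $\theta_\delta(t)$ be the point of $[0,1]$ closest to $(t-\delta)/(1-2\delta)$. Then $\theta_\delta$ tends uniformly to the identity. Since $M\cv P$ and $(\omega,\theta)\mapsto\omega\circ\theta$ is continuous, the law of $Z\circ\theta_\delta$ converges to $P$. The path $\xi$ lies within uniform distance $\delta(|G_0|+|G_1|)$ of $Z\circ\theta_\delta$, so $Q^\nu\cv P$ by Slutsky's lemma.
\end{proof}

\begin{Rem}
Theorem~1 of \cite{Bar} also provides a H\"older modulus of continuity for the optimal action. Lemma~\ref{lem:move} gives no rate, and Theorem~\ref{thm:general} requires none.
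\end{Rem}

\appendix
\section{Two Gaussian facts}
\label{app}

\paragraph{The bridge case of \eqref{eq:CM}.}
The bijection $w\mapsto\big(w_1,(w_t-tw_1)_t\big)$ preserves relative entropy. It sends $\sqrt\nu\,W$ to $(\sqrt\nu\,W_1,\sqrt\nu\,B)$ and, if $h_1=0$, it sends $h+\sqrt\nu\,W$ to $(\sqrt\nu\,W_1,h+\sqrt\nu\,B)$. Both pairs have independent components and the same first component. By \ref{H2}, the formula for $B$ follows from the formula for $W$.

\paragraph{The limit \eqref{eq:heat}.}
We have $(2\pi\nu)^{d/2}\tau_\nu(y-x)=\sum_v e^{-|v|^2/2\nu}$, where $v$ runs over the vectors of $\R^d$ with $x+v=y$. The smallest norm of such a vector is $r:=\dist(x,y)\leq\sqrt d/2$. For $\nu\leq1$ each of them satisfies $|v|^2/\nu\geq|v|^2+(1/\nu-1)r^2$. Hence
\[
1\leq(2\pi\nu)^{d/2}\,e^{r^2/2\nu}\,\tau_\nu(y-x)\leq e^{d/8}(2\pi)^{d/2}\|\tau_1\|_\infty .
\]
Taking logarithms and multiplying by $\nu$ gives \eqref{eq:heat}.

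\begin{thebibliography}{99}

\bibitem{ACLZ} M.~Arnaudon, A.~B.~Cruzeiro, C.~L\'eonard and J.-C.~Zambrini. An entropic interpolation problem for incompressible viscous fluids. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 2211--2235.

\bibitem{Bar} A.~Baradat. Continuous dependence of the pressure field with respect to endpoints for ideal incompressible fluids. \emph{Calc. Var. Partial Differential Equations} 58 (2019). arXiv:1802.05963.

\bibitem{BM} A.~Baradat and L.~Monsaingeon. Small noise limit and convexity for generalized incompressible flows, Schr\"odinger problems, and optimal transport. \emph{Arch. Ration. Mech. Anal.} 235 (2020), 1357--1403. Theorem numbers refer to arXiv:1810.12036.

\bibitem{BCN} J.-D.~Benamou, G.~Carlier and L.~Nenna. Generalized incompressible flows, multi-marginal transport and Sinkhorn algorithm. \emph{Numer. Math.} 142 (2019), 33--54.

\bibitem{Bre} Y.~Brenier. The least action principle and the related concept of generalized flows for incompressible perfect fluids. \emph{J. Amer. Math. Soc.} 2 (1989), 225--255.

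\bibitem{CDPS} G.~Carlier, V.~Duval, G.~Peyr\'e and B.~Schmitzer. Convergence of entropic schemes for optimal transport and gradient flows. \emph{SIAM J. Math. Anal.} 49 (2017), 1385--1418.

\bibitem{CP} L.-P.~Chaintron and M.~Picco. A Dacorogna--Moser construction of transport maps on $\R^d$ with application to geodesics on the space of couplings. arXiv:2607.23241, 2026.

\bibitem{DM} B.~Dacorogna and J.~Moser. On a partial differential equation involving the Jacobian determinant. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 1--26.

\bibitem{DE} P.~Dupuis and R.~S.~Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem{Leh} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 885--899.

\bibitem{Leo} C.~L\'eonard. From the Schr\"odinger problem to the Monge--Kantorovich problem. \emph{J. Funct. Anal.} 262 (2012), 1879--1920.

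\bibitem{MTV} L.~Monsaingeon, L.~Tamanini and D.~Vorotnikov. The dynamical Schr\"odinger problem in abstract metric spaces. arXiv:2012.12005, 2020.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer, 1999.

\bibitem{Shn} A.~I.~Shnirelman. Generalized fluid flows, their approximation and applications. \emph{Geom. Funct. Anal.} 4 (1994), 586--620.

\end{thebibliography}

\end{document}
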